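# Full regularization of LSQR in floating-point arithmetic without reorthogonalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björck and Eldén asked in 1979 for which linear ill-posed problems early stopped conjugate gradient iterations work, and how they should be stopped. The existing theory assumes exact arithmetic or reorthogonalization, whereas the LSQR algorithm of Paige and Saunders soon loses orthogonality on such problems. We answer both questions for this algorithm as it is actually executed, with local rounding errors of relative size $\varepsilon$.

For every matrix $A$, right-hand side and parameter $\lambda$ that the precision can resolve, we identify an index $k\le 1+\|A\|/\lambda$ from the computed bidiagonal matrix. The error of the $k$-th computed iterate is at most an absolute constant times the bias and propagated noise of Tikhonov regularization, plus the perturbation bound of the Tikhonov problem for a relative perturbation of order $k^3\varepsilon$. It follows that the computed iterates match the best truncated SVD solution within a constant factor for severely, moderately and mildly ill-posed problems. We then prove that the discrepancy principle, applied to LSQR's own residual estimate, is order optimal for every degree of smoothness when the relative noise level exceeds a constant times $k^3\varepsilon$. For geometrically separated singular values this covers noise levels down to $\varepsilon^{1-o(1)}$, and the statement fails below a constant times $\varepsilon$. No assumption is made on the orthogonality of the computed vectors.

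## 1 Introduction and Preliminaries

We study the linear discrete ill-posed problem

$$\min_{x\in\mathbb R^n}\|Ax-b\|,\qquad A\in\mathbb R^{m\times n},\qquad b=Ax_{true}+e\neq0, \tag{1}$$

where $\|\cdot\|$ is the 2-norm and $e$ is noise. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $A$, with singular vectors $u_j,v_j$. The problem is severely ill-posed if $\sigma_j\asymp\rho^{-j}$ with $\rho>1$. It is moderately or mildly ill-posed if $\sigma_j\asymp j^{-\alpha}$ with $\alpha>1$ or $\frac12<\alpha\le1$, respectively. Unless stated otherwise, $A$, $x_{true}$ and $e$ are arbitrary.

The standards of accuracy for (1) are the truncated SVD (TSVD) solutions $x_k^{tsvd}$ and the Tikhonov solutions $x_\lambda$ [4, 7]. We also use iterated Tikhonov regularization,

$$x_{\lambda,0}=0,\qquad x_{\lambda,\ell+1}=x_{\lambda,\ell}+(A^TA+\lambda^2I)^{-1}A^T(b-Ax_{\lambda,\ell}),$$

so that $x_\lambda=x_{\lambda,1}$. For $\ell\ge1$ define the bias and the propagated noise by

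$$\mathcal B_\ell(\lambda)=\|(I+\lambda^{-2}A^TA)^{-\ell}x_{true}\|,\qquad \mathcal N(\lambda)=\|(A^TA+\lambda^2I)^{-1}A^Te\|\le\frac{\|e\|}{2\lambda}.$$

Three further quantities depend only on the data:

$$\kappa=1+\frac{\|A\|}{\lambda},\qquad \Psi_\ell(\lambda)=\|\lambda^{2\ell}(A^TA+\lambda^2I)^{-\ell-1}A^Tb\|,\qquad \Theta(\lambda)=\|(AA^T+\lambda^2I)^{-1/2}b\|.$$

Here $\Psi_\ell(\lambda)=\|x_{\lambda,\ell+1}-x_{\lambda,\ell}\|$, and $\Theta(\lambda)^2$ is the minimum of $\|x\|^2+\lambda^{-2}\|Ax-b\|^2$. The SVD gives

$$\|x_{\lambda,\ell}-x_{true}\|\le\mathcal B_\ell+\ell\mathcal N,\qquad \Psi_\ell\le\mathcal B_\ell+\mathcal N,\qquad \Theta\le\|x_{true}\|+\|e\|/\lambda . \tag{2}$$

The standard perturbation bound for $x_\lambda$, under a relative perturbation $\varepsilon$ of $A$, is of order $\varepsilon\kappa\Theta(\lambda)$.

Large problems are usually solved by stopping LSQR [19] early. Björck and Eldén [1] asked for which problems this works and which stopping criterion to use. Nemirovskii [16] proved that the discrepancy principle is order optimal in the worst case; see also [6]. Jia [11] asked whether LSQR has the *full regularization*, meaning that its best iterate is as accurate as the best TSVD or Tikhonov solution. He obtained positive results for sufficiently fast decay of the $\sigma_j$ and argued that the property generally fails for mildly ill-posed problems, although his later experiments [12, 13] pointed the other way. For white noise, Hucker and Reiß [9] proved minimax rates, and with Stark [10] they compared the prediction error with that of ridge regression.

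All these results concern exact arithmetic. Rounding errors destroy the orthogonality of the Lanczos vectors as soon as a Ritz value converges, which for ill-posed problems happens very early. Multiple copies of Ritz values then appear, and the computed iterates cease to resemble the exact ones of the same index [7, 8]. The experiments in [11] therefore use full reorthogonalization, as does the finite precision analysis of Li [14]. This gives up the short recurrences that make LSQR attractive. For a recent study of reorthogonalization in LSQR, see [3]. We know of no proof that the original algorithm retains optimal regularizing properties.

Greenbaum [5] and Paige [18] showed that a computed Lanczos process is an exact process for a larger problem, and Chen [2] has recently given a short proof of a theorem of this type. Such results do not settle the question. They concern vectors in the larger space, and a direct return to $\mathbb R^n$ multiplies the *whole* error by a factor that grows with $k$. This destroys order optimality.

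In this paper we prove that no such factor occurs. For a computable index $k\le\kappa$, the computed iterate satisfies

$$\|x_k-x_{true}\|\le C\big(\mathcal B_\ell(\lambda)+\mathcal N(\lambda)+(k+1)^3\varepsilon\kappa\,\Theta(\lambda)\big)$$

whenever $(k+1)^3\varepsilon\kappa$ is small, with $C$ depending only on $\ell$. Thus LSQR has the full regularization up to a constant factor, however much orthogonality is lost. We also extend Nemirovskii's theorem to floating-point arithmetic.

Section 2 describes LSQR and its rounding errors. Section 3 proves the key comparison between computed and exact Lanczos vectors, and Section 4 turns it into a bound for a single iterate. Section 5 establishes the full regularization, Section 6 treats the discrepancy principle, and Section 7 concludes.

Throughout, $C$ and $c$ denote large and small positive constants that depend only on $\ell$, unless stated otherwise. We write $e_j$ for canonical basis vectors, $[X,Y]=XY-YX$, $\mathrm i=\sqrt{-1}$ and

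$$\varepsilon_k=(k+1)^3\varepsilon .$$

## 2 The LSQR algorithm and its rounding errors

Below, an equation $\gamma z=v$ means $\gamma=\|v\|$ and $z=v/\gamma$.

**Algorithm 1** (LSQR [19]).

1. Set $\beta_1p_1=b$, $\alpha_1q_1=A^Tp_1$, $w_1=q_1$, $x_0=0$, $\bar\phi_1=\beta_1$, $\bar\rho_1=\alpha_1$.
2. For $k=1,2,\ldots$
   - (i) $\beta_{k+1}p_{k+1}=Aq_k-\alpha_kp_k$, and $\alpha_{k+1}q_{k+1}=A^Tp_{k+1}-\beta_{k+1}q_k$.
   - (ii) $\rho_k=(\bar\rho_k^2+\beta_{k+1}^2)^{1/2}$, $c_k=\bar\rho_k/\rho_k$, $s_k=\beta_{k+1}/\rho_k$, $\theta_{k+1}=s_k\alpha_{k+1}$, $\bar\rho_{k+1}=-c_k\alpha_{k+1}$, $\phi_k=c_k\bar\phi_k$, $\bar\phi_{k+1}=s_k\bar\phi_k$.
   - (iii) $x_k=x_{k-1}+(\phi_k/\rho_k)w_k$, and $w_{k+1}=q_{k+1}-(\theta_{k+1}/\rho_k)w_k$.

We use the standard model of floating-point arithmetic, without underflow or overflow. Let $\mathbf u$ bound the unit roundoff and the relative error of computed norms. Assume $\|\mathrm{fl}(Av)-Av\|\le\mathbf u\|A\|\|v\|$, and likewise for $A^T$.

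From now on the symbols of Algorithm 1 denote *computed* quantities, except that $p_j$ and $q_j$ are rescaled to have exactly unit length. With $q_0=0$ and $\varepsilon$ a fixed multiple of $\mathbf u$, we have

$$\begin{gathered}\|\beta_1p_1-b\|\le\varepsilon\|b\|,\qquad \|A^Tp_j-\beta_jq_{j-1}-\alpha_jq_j\|\le\varepsilon\|A\|,\\ \|Aq_j-\alpha_jp_j-\beta_{j+1}p_{j+1}\|\le\varepsilon\|A\|.\end{gathered}\tag{3}$$

Step $k$ satisfies (3) by inspection if $\alpha_k\le2\|A\|$. Lemma 2 below shows inductively that this remains true while $\varepsilon_k\le c$. We use nothing about part (i) other than (3).

If $\alpha_{k+1}$ or $\beta_{k+1}$ is zero, the algorithm ends with $x_k$, and we call $k$ *terminal*. An undefined Lanczos vector is then taken to be any unit vector. If $\beta_{k+1}=0$, we put $\alpha_{k+1}q_{k+1}=A^Tp_{k+1}$. With these conventions (3) remains valid.

Let $Q_k=(q_1,\ldots,q_k)$. Let $B_k$ be the $(k+1)\times k$ lower bidiagonal matrix with diagonal $\alpha_1,\ldots,\alpha_k$ and subdiagonal $\beta_2,\ldots,\beta_{k+1}$. Define, exactly,

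$$y_k=\beta_1B_k^\dagger e_1,\qquad t_k=\beta_1e_1-B_ky_k,\qquad \tau_k=\|B_k^\dagger\|_F^2,$$

with $t_0=\beta_1$ and $\tau_0=0$. The quantity $\tau_k$ underlies the condition estimate in [19]. It increases strictly with $k$, since the eigenvalues of the matrices $B_k^TB_k$ interlace strictly.

**Lemma 1.** *If $\varepsilon_k\le c$, then*

$$\big|\bar\phi_{k+1}-\|t_k\|\big|\le C\varepsilon_k\|t_k\|,\qquad \|x_k-Q_ky_k\|\le C\varepsilon_k\|y_k\|.$$

*Proof.* Let a star denote the exact result of (ii) for the computed $\alpha_j,\beta_j$. Then $\bar\phi^*_{k+1}=\|t_k\|$, and exact execution of (iii) returns $Q_ky_k$ [19]. Neither identity uses orthogonality.

The map $|\bar\rho_j|\mapsto|\bar\rho_{j+1}|$ has logarithmic derivative in $[0,1]$. Relative errors therefore accumulate additively, and $\bar\rho_j$ has relative error $O(j\varepsilon)$. The same holds for $\rho_j,c_j,s_j,\theta_{j+1}$, whose logarithmic derivatives with respect to $|\bar\rho_j|$ have modulus at most one. Hence the products $\phi_j$ and $\bar\phi_{j+1}$ have relative errors $O(j^2\varepsilon)$. This gives the first bound.

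Unrolling (iii), we have

$$Q_ky_k=\sum_{1\le i\le j\le k}\zeta_{ij}q_i,\qquad \zeta_{ij}=\frac{\phi_j^*}{\rho_j^*}\prod_{\nu=i}^{j-1}\Big(-\frac{\theta^*_{\nu+1}}{\rho^*_\nu}\Big),\qquad e_i^Ty_k=\sum_{j=i}^k\zeta_{ij}.$$

The computed $x_k$ is the same sum with each entry of each term multiplied by $1+O(k^2\varepsilon)$. Since $\phi_j^*$ has sign $(-1)^{j-1}$, the sign of $\zeta_{ij}$ is $(-1)^{i-1}$ for every $j$. Thus $\sum|\zeta_{ij}|=\|y_k\|_1\le\sqrt k\|y_k\|$, and the second bound follows. ∎

## 3 An enlarged exact problem and the computed Lanczos vectors

Fix a number $K\ge0$ of steps and put $\mathbf A=I_{K+1}\otimes A$. Let $J$ be the map that adds the $K+1$ blocks of a vector, so that $\|J\|=\sqrt{K+1}$.

The next lemma is a bidiagonal form of the backward stability results in [2, 5, 18], and we claim no priority for it. Its proof combines Paige's matrix $S$ [17] with the usual isometric dilation of a contraction. We give it in full because we need the construction itself.

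**Lemma 2.** *There are a matrix $\tilde A=\mathbf A+E$ with $\|E\|\le C(K+1)^2\varepsilon\|A\|$ and orthonormal families $\tilde p_1,\ldots,\tilde p_{K+1}$ and $\tilde q_1,\ldots,\tilde q_{K+1}$ such that*

$$\tilde A^T\tilde p_j=\beta_j\tilde q_{j-1}+\alpha_j\tilde q_j\quad(j\le K+1),\qquad \tilde A\tilde q_j=\alpha_j\tilde p_j+\beta_{j+1}\tilde p_{j+1}\quad(j\le K),$$

*where $\tilde q_0=0$. Moreover, $\tilde p_1=(p_1;0;\ldots;0)$, $J\tilde p_j=p_j$ and $J\tilde q_j=q_j$.*

*Proof.* Put $N=2K+2$ and

$$H=\begin{pmatrix}0&A\\A^T&0\end{pmatrix},\qquad z_{2j-1}=\begin{pmatrix}p_j\\0\end{pmatrix},\qquad z_{2j}=\begin{pmatrix}0\\q_j\end{pmatrix},\qquad Z=(z_1,\ldots,z_N).$$

Let $T$ be symmetric tridiagonal with zero diagonal and off-diagonal $(\gamma_1,\ldots,\gamma_{N-1})=(\alpha_1,\beta_2,\alpha_2,\ldots,\alpha_{K+1})$. Write $X\doteq Y$ if the first $N-1$ columns agree. This relation survives multiplication on the left by any matrix and on the right by an upper triangular matrix. By (3), $HZ\doteq ZT+F$, where the columns $f_j$ of $F$ have norm at most $\varepsilon\|A\|$.

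Write $Z^TZ=I+U+U^T$ with $U$ strictly upper triangular. Then $U_{ij}=0$ unless $j-i$ is positive and even, so $[T,U]$ is strictly upper triangular. For $i<j<N$, evaluating $z_i^THz_j$ in two ways gives $[T,U]_{ij}=z_i^Tf_j-f_i^Tz_j$. Hence

$$[T,U]\doteq D,\qquad \|D\|_F\le2N\varepsilon\|A\|. \tag{4}$$

Let $R=(I+U)^{-1}$ and $S=I-R$. Then

$$(ZR)^T(ZR)=R+R^T-R^TR=I-S^TS .$$

So $\|ZR\|\le1$, $\|S\|\le1$ and $\|R\|\le2$. The matrix $S$ has the same pattern as $U$, so $S^{K+1}=0$. Let $\tilde Z$ be the block column with blocks

$$\tilde Z^{(\nu)}=ZRS^\nu,\qquad \nu=0,\ldots,K. \tag{5}$$

Telescoping gives $\tilde Z^T\tilde Z=I$. Also $J\tilde Z=ZR(I-S)^{-1}=Z$, and $\tilde Ze_1=(z_1;0;\ldots;0)$ because $Se_1=0$.

By (4), $[T,S]=R[T,U]R\doteq Y:=RDR$. Commuting $T$ through $RS^\nu$ yields

$$H\tilde Z^{(\nu)}\doteq\tilde Z^{(\nu)}T+(F-ZRD)RS^\nu+\sum_{i=0}^{\nu-1}\tilde Z^{(\nu-1-i)}YS^i .$$

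Stack these relations over $\nu$. For fixed $i$, the last terms form a shifted copy of $\tilde ZYS^i$, whose norm is at most $\|Y\|$. Thus $(I\otimes H)\tilde Z\doteq\tilde ZT+\tilde F$ with

$$\|\tilde F\|\le2\sqrt{K+1}\,(\|F\|+\|D\|)+K\|Y\|\le C(K+1)^2\varepsilon\|A\| .$$

Since $R$ and $S$ only couple indices of equal parity, the odd and even columns of $\tilde Z$ have, after reordering coordinates, the forms $(\tilde p_j;0)$ and $(0;\tilde q_j)$. With $\tilde P=(\tilde p_1,\ldots,\tilde p_{K+1})$, $\tilde Q_k=(\tilde q_1,\ldots,\tilde q_k)$ and $L=(B_K,\alpha_{K+1}e_{K+1})$, we obtain

$$\mathbf A\tilde Q_K=\tilde PB_K+F_1,\qquad \mathbf A^T\tilde P=\tilde Q_{K+1}L^T+F_2,\qquad \|F_1\|,\|F_2\|\le\|\tilde F\| .$$

Orthonormality implies $\tilde P^TF_1=F_2^T\tilde Q_K$. Therefore

$$E=-\tilde PF_2^T-(I-\tilde P\tilde P^T)F_1\tilde Q_K^T$$

satisfies $E\tilde Q_K=-F_1$ and $E^T\tilde P=-F_2$, as required. ∎

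Let $\mathbf H$ and $\tilde H$ be formed from $\mathbf A$ and $\tilde A$ as $H$ is formed from $A$. Up to the order of coordinates, $\mathbf H=I\otimes H$ and $\tilde H\tilde Z\doteq\tilde ZT$.

The vector $q_j$ is the sum of the blocks of $\tilde q_j$. The Cauchy–Schwarz inequality compares their weighted squared norms only up to a factor $K+1$. The following theorem shows that the cross terms cancel to high *relative* accuracy.

**Theorem 1.** *If $\varepsilon_K\kappa\le c$, then for $1\le j\le K+1$*

$$\|(A^TA+\lambda^2I)^{-1/2}q_j\|^2=(1+\epsilon_j)\,\|(\tilde A^T\tilde A+\lambda^2I)^{-1/2}\tilde q_j\|^2,\qquad |\epsilon_j|\le C\varepsilon_K\kappa .$$

*Proof.* Put $r=2j$, $z=\tilde Ze_r$, $z'=\tilde ZUe_r$ and

$$\Omega_0=(\mathbf H-\mathrm i\lambda I)^{-1},\qquad \Omega=(\tilde H-\mathrm i\lambda I)^{-1},\qquad \omega=\|E\|/\lambda\le1 .$$

Since $U=S+S^2+\cdots$, (5) shows that the $\nu$-th block of $z'$ is the sum of the blocks of $z$ with index greater than $\nu$. As $Jz=z_r$, it follows that

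$$\|(A^TA+\lambda^2I)^{-1/2}q_j\|^2=\|\Omega_0z\|^2+2\langle\Omega_0z,\Omega_0z'\rangle . \tag{6}$$

The vector $z'$ is a sum of $K$ shifted copies of $z$, and block shifts are contractions that commute with $\mathbf H$. So $\|\Omega_0z'\|\le K\|\Omega_0z\|$. The resolvent identity gives $\Omega=(I+X)\Omega_0$ with $\|X\|\le\omega$. Hence

$$\big|\|\Omega z\|^2-\|\Omega_0z\|^2\big|\le3\omega\|\Omega_0z\|^2,\qquad \big|\langle\Omega z,\Omega z'\rangle-\langle\Omega_0z,\Omega_0z'\rangle\big|\le3K\omega\|\Omega_0z\|^2 . \tag{7}$$

It remains to bound $\langle\Omega z,\Omega z'\rangle=\lambda^{-1}\operatorname{Im}(z^T\Omega z')$. Let $a=\tilde Z^T\Omega z$, so that $z^T\Omega z'=a^TUe_r$. Let $T',U',D'$ be the leading submatrices of order $r-1$, and put $G=(T'-\mathrm i\lambda I)^{-1}$. For $i<r$ we have $e_i^T(T-\mathrm i\lambda I)a=(\tilde Ze_i)^Tz=0$. The first $r-1$ entries of $a$ therefore form the vector $-\gamma_{r-1}a_rGe_{r-1}$. If $v$ consists of the first $r-1$ entries of $Ue_r$, then

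$$z^T\Omega z'=-\gamma_{r-1}a_r\,e_{r-1}^TGv .$$

On the other hand, the leading block of (4) reads

$$D'=[T',U']-\gamma_{r-1}ve_{r-1}^T .$$

Multiply by $G$ and take traces. The commutator drops out because $G$ commutes with $T'$, and we obtain the identity

$$z^T\Omega z'=a_r\operatorname{tr}(GD').$$

Now $z^T\tilde H(\tilde H^2+\lambda^2I)^{-1}z=0$, since $z$ has the form $(0;\tilde q_j)$. Hence $a_r=z^T\Omega z=\mathrm i\lambda\|\Omega z\|^2$, and

$$|\langle\Omega z,\Omega z'\rangle|\le\|G\|_F\|D\|_F\|\Omega z\|^2\le2N^{3/2}\varepsilon\kappa\,\|\Omega z\|^2 .$$

Insert this and (7) into (6), and use $(K+1)\omega\le C\varepsilon_K\kappa$. ∎

**Remark 1.** Strakoš and Tichý [20] showed that certain quadrature identities for conjugate gradients survive the loss of orthogonality. Theorem 1 is similar in spirit. It is essential below that its error is relative to the quantity being estimated.

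## 4 The accuracy of a single computed iterate

Put $\tilde b=\beta_1\tilde p_1$. By Lemma 2, $\tilde x_k=\tilde Q_ky_k$ is, for $k\le K$, the exact $k$-th LSQR iterate for $\min\|\tilde Ax-\tilde b\|$. We recall the standard properties of such iterates [6, 21]. The residual polynomial

$$\pi_k(\xi)=\det\big(I-\xi(B_k^TB_k)^{-1}\big)$$

has $k$ positive zeros, $\pi_k(0)=1$ and $-\pi_k'(0)=\tau_k$. The residual is

$$\tilde r_k=\tilde b-\tilde A\tilde x_k=\pi_k(\tilde A\tilde A^T)\tilde b,\qquad \|\tilde r_k\|=\|t_k\|.$$

Its norm is minimal among all polynomials of degree at most $k$ with value one at zero. If $\mu$ is the spectral measure of $\tilde A\tilde A^T$ with respect to $\tilde b$, then

$$\int\pi_k(\xi)f(\xi)\,\xi\,d\mu(\xi)=0\qquad\text{for all polynomials } f \text{ of degree less than } k. \tag{8}$$

Finally, $\tilde g_k=\tilde A^T\tilde r_k$ is a multiple of $\tilde q_{k+1}$, and it vanishes if $k$ is terminal. We write

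$$|g|_\lambda=\lambda^{-1}\|(\tilde A^T\tilde A+\lambda^2I)^{-1/2}g\|,$$

and we let $\tilde\Psi_\ell$ be the quantity $\Psi_\ell$ for the data $\tilde A,\tilde b$.

We need a standard Fourier estimate for matrix functions. For $\psi\in C^2(\mathbb R)$ put $\psi^\sharp(\sigma)=(\sigma-\mathrm i)\psi(\sigma)$ and

$$\|\psi\|_*=\sup|\psi^\sharp|+\|(\psi^\sharp)'\|_{L^2}+\|(\psi^\sharp)''\|_{L^2}.$$

**Lemma 3.** *For real symmetric $H_0,H_1$ and any vector $v$,*

$$\|\psi(H_1)v-\psi(H_0)v\|\le C\|\psi\|_*\|H_1-H_0\|\,\|(H_0-\mathrm iI)^{-1}v\| .$$

*Proof.* By Plancherel's theorem and the Cauchy–Schwarz inequality, $(\psi^\sharp)'(\sigma)=\int e^{\mathrm is\sigma}f(s)\,ds$ with $\|f\|_{L^1}\le C\|\psi\|_*$. Integrate in $\sigma$ and use $\|e^{\mathrm isH_1}-e^{\mathrm isH_0}\|\le|s|\,\|H_1-H_0\|$. This gives $\|\psi^\sharp(H_1)-\psi^\sharp(H_0)\|\le\|f\|_{L^1}\|H_1-H_0\|$. The claim follows from

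$$\psi(H_1)-\psi(H_0)=\big(\psi^\sharp(H_1)-\psi^\sharp(H_0)-\psi(H_1)(H_1-H_0)\big)(H_0-\mathrm iI)^{-1}.\qquad∎$$

**Theorem 2.** *Let $\varepsilon_K\kappa\le c$. Then*

$$\tilde\Psi_\ell(\lambda)\le\Psi_\ell(\lambda)+C\varepsilon_K\kappa\Theta(\lambda), \tag{9}$$

*and for every $k\le K$ with $\tau_k\le2\lambda^{-2}$,*

$$\|x_k-x_{\lambda,\ell}\|\le C\big(\Psi_\ell(\lambda)+|\tilde g_k|_\lambda+\varepsilon_K\kappa\Theta(\lambda)\big). \tag{10}$$

*Proof.* Dividing $A$ and $b$ by $\lambda$, we may assume $\lambda=1$. We identify data vectors $v$ with $(v;0)$ and solution vectors with $(0;v)$. Put $\mathbf b=(b;0;\ldots;0)$. Since $\|\tilde b-\mathbf b\|\le\varepsilon\|b\|\le\varepsilon\kappa\Theta$, Lemmas 2 and 3 give

$$\|\psi(\tilde H)\tilde b-\psi(\mathbf H)\mathbf b\|\le C\|\psi\|_*(K+1)^2\varepsilon\kappa\Theta . \tag{11}$$

The choice $\psi(\sigma)=\sigma(1+\sigma^2)^{-\ell-1}$ proves (9).

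Fix a smooth even function $\chi$ that equals one on $[-1,1]$ and vanishes outside $[-2,2]$. Define

$$\psi_0=\frac{1-(1+\sigma^2)^{-\ell}}{\sigma},\qquad \psi_1=\frac{1-\chi(\sigma)\pi_k(\sigma^2)}{\sigma},\qquad \psi_2=\frac{1-\chi(\sigma)}{\sigma^2}.$$

For complex $\sigma$ we have $|\pi_k(\sigma^2)|\le e^{\tau_k|\sigma|^2}\le e^{2|\sigma|^2}$. By Cauchy's estimates, $(1-\pi_k(\sigma^2))/\sigma^2$ and its first two derivatives are bounded on $[-2,2]$ by an absolute constant. Consequently, uniformly in $k$,

$$\|\psi_1\|_*+\|\psi_2\|_*\le C,\qquad |\psi_1-\psi_0|\le C|\sigma|(1+\sigma^2)^{-\ell-1}. \tag{12}$$

The scalar identity $(1-\pi_k(\sigma^2))/\sigma=\psi_1-\psi_2\,\sigma\pi_k(\sigma^2)$ yields

$$\tilde x_k=\psi_1(\tilde H)\tilde b-\psi_2(\tilde H)\tilde g_k .$$

In particular, (11) and (12) give $\|y_k\|=\|\tilde x_k\|\le C(\Theta+|\tilde g_k|_1)$.

Now replace $\tilde H$ by $\mathbf H$, using (11) for the first term and Lemma 3 with $H_0=\tilde H$ for the second. Then apply $J$, which satisfies $J\psi(\mathbf H)=\psi(H)J$. We obtain

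$$\|Q_ky_k-\psi_1(H)b+\psi_2(H)J\tilde g_k\|\le C(K+1)^{5/2}\varepsilon\kappa\,(\Theta+|\tilde g_k|_1).$$

Only the rounding term has been multiplied by $\|J\|$. Since $\tilde g_k$ is a multiple of $\tilde q_{k+1}$, Theorem 1 gives

$$\|\psi_2(H)J\tilde g_k\|\le C\|(A^TA+I)^{-1/2}J\tilde g_k\|\le C|\tilde g_k|_1 .$$

Finally, $x_{1,\ell}=\psi_0(H)b$, so $\|\psi_1(H)b-x_{1,\ell}\|\le C\Psi_\ell$ by (12). Lemma 1 allows us to replace $Q_ky_k$ by $x_k$, and (10) follows. ∎

## 5 The full regularization of LSQR

To apply Theorem 2 we need an index at which $\tau_k$ and $|\tilde g_k|_\lambda$ are both small. This is a question about the exact enlarged problem.

### 5.1 Two auxiliary estimates

Following Hucker and Reiß [9], we interpolate between iterates. For $\tau=(1-a)\tau_k+a\tau_{k+1}$ with $0<a\le1$ and $k<K$, put

$$\tilde r(\tau)=(1-a)\tilde r_k+a\tilde r_{k+1},\qquad \tilde g(\tau)=\tilde A^T\tilde r(\tau).$$

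The first bound below is Nemirovskii's inequality [16] in the form given in [9]. The second is a weighted variant.

**Lemma 4.** *For $0<\tau\le\tau_K$,*

$$\|\tilde r(\tau)\|\le\|e^{-\tau\tilde A\tilde A^T/2}\tilde b\|,\qquad |\tilde g(\tau)|_\lambda^2\le\lambda^{-2}(\lambda^{-2}+\tau)\,\|e^{-\tau\tilde A^T\tilde A/2}\tilde A^T\tilde b\|^2 .$$

*In particular, $|\tilde g(\tau)|_\lambda\le C\tilde\Psi_\ell(\lambda)$ if $\lambda^{-2}\le\tau\le2\lambda^{-2}$.*

*Proof.* Let $\pi=(1-a)\pi_k+a\pi_{k+1}$. By interlacing, $\pi$ has sign $(-1)^j$ at the $j$-th smallest zero of $\pi_k$. It has sign $(-1)^{k+1}$ at $+\infty$, and $\pi(0)=1$. So $\pi$ has $k+1$ positive zeros, whose reciprocals sum to $\tau$.

Let $\xi_1$ be the smallest zero and write $\pi=(1-\xi/\xi_1)f$. The polynomials $f$ and $\pi_k$ have degree $k$ and leading coefficients of the same sign. Hence (8) gives $\int\pi f\xi\,d\mu\ge0$, that is,

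$$\int_{\xi>\xi_1}|\pi f|\,\xi\,d\mu\le\int_{\xi<\xi_1}\pi f\,\xi\,d\mu .$$

On $[0,\xi_1]$ we have $0\le\pi f\le\pi\le e^{-\tau\xi}$ and $\pi^2=\pi f\,(1-\xi/\xi_1)$. On $(\xi_1,\infty)$ we have $\pi^2\le|\pi f|\,\xi/\xi_1$. Therefore

$$\int\pi^2d\mu\le\int_{\xi<\xi_1}\pi f\,d\mu,\qquad \int\frac{\pi^2\xi}{\xi+\lambda^2}\,d\mu\le\Big(\frac1{\lambda^2}+\frac1{\xi_1}\Big)\int_{\xi<\xi_1}\pi f\,\xi\,d\mu .$$

Since $1/\xi_1\le\tau$, both bounds follow. For the last assertion use $e^{-s/2}\le C(1+s)^{-\ell-1}$ for $s\ge0$. ∎

The next lemma limits the number of steps. Multiple zeros at outlying eigenvalues are a familiar device in finite precision analysis [5, 15].

**Lemma 5.** *Let $d(\kappa)=\lfloor\kappa\rfloor$. If $\sigma_{j+1}\le\sigma_j/\rho$ for all $j$, with $\rho>1$, one may instead take $d(\kappa)=\lfloor\exp(\gamma\sqrt{\log\kappa})\rfloor$, where $\gamma$ depends only on $\rho$. There is a polynomial $h$ of degree at most $d(\kappa)$, with $h(0)=1$ and only positive zeros, such that*

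$$|h(\sigma^2)|\le\min\{1,\;C(1+\sigma^2/\lambda^2)^{-\ell-1}\} \tag{13}$$

*for every $\sigma\ge0$ within distance $\lambda$ of zero or of a singular value of $A$.*

*Proof.* All such $\sigma$ lie in $[0,\kappa\lambda]$. In the general case let $i=\lfloor d(\kappa)/(2\ell+2)\rfloor$ and

$$h_0(\sigma^2)=\frac{\sin\big((2i+1)\arcsin(\sigma/(\kappa\lambda))\big)}{(2i+1)\,\sigma/(\kappa\lambda)} .$$

This is a polynomial of degree $i$ in $\sigma^2$, with positive zeros and $h_0(0)=1$. Since $2i+1\ge\kappa/(4\ell+4)$, we have $|h_0(\sigma^2)|\le\min\{1,(4\ell+4)\lambda/\sigma\}$. Take $h=h_0^{2\ell+2}$.

In the second case consider only the indices with $\sigma_j\ge9\lambda$, and put

$$a_j=\log(\sigma_j/\lambda),\qquad \nu_j=\lceil e^{\gamma_0\sqrt{a_j}}\rceil,\qquad h(\xi)=\prod_j(1-\xi/\sigma_j^2)^{\nu_j},$$

with $\gamma_0\ge1$ to be chosen. If $\sigma\le10\lambda$, every factor of $h(\sigma^2)$ has modulus at most one, and (13) holds.

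Otherwise $|\sigma-\sigma_j|\le\lambda$ for one of these $j$. Then $|1-\sigma^2/\sigma_i^2|$ is bounded as follows:

- by $1$, for $i<j$;
- by $3\lambda/\sigma_j\le e^{-a_j/2}$, for $i=j$;
- by $2e^{2(a_j-a_i)}\le e^{C_\rho(a_j-a_i)}$, for $i>j$, where $C_\rho=2+\log2/\log\rho$.

Put $\zeta=\gamma_0/(4\sqrt{a_j})$. For $i>j$ we have $\nu_i\le2e^{\gamma_0\sqrt{a_j}}e^{-2\zeta(a_j-a_i)}$ and $a_j-a_i\ge(i-j)\log\rho$. Using $se^{-\zeta s}\le1/\zeta$ and summing a geometric series, we get

$$\sum_{i>j}\nu_i(a_j-a_i)\le\frac{2e^{\gamma_0\sqrt{a_j}}}{\zeta^2\log\rho}=\frac{32\,a_je^{\gamma_0\sqrt{a_j}}}{\gamma_0^2\log\rho}.$$

If $\gamma_0^2\ge128C_\rho/\log\rho$, it follows that

$$\log|h(\sigma^2)|\le-\tfrac14a_je^{\sqrt{a_j}}\le\min\{0,\;C-(2\ell+2)a_j\},$$

which gives (13). The degree of $h$ is zero if $\kappa<10$. Otherwise it is at most $2(1+\log\kappa/\log\rho)e^{\gamma_0\sqrt{\log\kappa}}$, and hence at most $d(\kappa)$ for a suitable $\gamma$. ∎

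### 5.2 The comparison with Tikhonov regularization and the TSVD method

Among the indices reached by the algorithm, define

$$k(\lambda)=\max\{k\le d(\kappa):\ \|B_k^\dagger\|_F^2\le2\lambda^{-2}\}.$$

This index is determined by the computed bidiagonal matrix and does not depend on $\ell$.

**Theorem 3.** *Let $\lambda>0$ and $k=k(\lambda)$, and suppose that $\varepsilon_k\kappa\le c$. Then the computed LSQR iterate satisfies*

$$\|x_k-x_{\lambda,\ell}\|\le C\big(\Psi_\ell(\lambda)+\varepsilon_k\kappa\Theta(\lambda)\big), \tag{14}$$

*and consequently*

$$\|x_k-x_{true}\|\le C\Big(\mathcal B_\ell(\lambda)+\mathcal N(\lambda)+\varepsilon_k\kappa\big(\|x_{true}\|+\|e\|/\lambda\big)\Big). \tag{15}$$

*The constants depend only on $\ell$.*

*Proof.* Take $K=k$ if $k$ is terminal, and $K=k+1$ otherwise. Then $\varepsilon_K\le8\varepsilon_k$ and $\|E\|\le\lambda$. By Theorem 2 and (2), it suffices to prove $|\tilde g_k|_\lambda\le C\tilde\Psi_\ell(\lambda)$. This is trivial for terminal $k$, so three cases remain.

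*Case $k=d(\kappa)$.* Let $h$ be as in Lemma 5. By Weyl's inequality, (13) holds at all singular values of $\tilde A$. The polynomial $h/h(-\lambda^2)-\pi_k/\pi_k(-\lambda^2)$ is divisible by $\xi+\lambda^2$. By (8) it is therefore orthogonal to $\pi_k$ for the measure $\xi(\xi+\lambda^2)^{-1}d\mu$. Hence

$$|\tilde g_k|_\lambda\le\frac{\pi_k(-\lambda^2)}{h(-\lambda^2)}\,|h(\tilde A^T\tilde A)\tilde A^T\tilde b|_\lambda\le C\tilde\Psi_\ell(\lambda),$$

because $h(-\lambda^2)\ge1$ and $\pi_k(-\lambda^2)\le e^{\tau_k\lambda^2}\le e^2$.

*Case $\tau_k\ge\lambda^{-2}$.* Apply Lemma 4 with $\tau=\tau_k$.

*Case $k<d(\kappa)$ and $\tau_k<\lambda^{-2}$.* By maximality, $\tau_{k+1}>2\lambda^{-2}$. The function $\tilde g(\tau)$ is affine on $[\tau_k,\tau_{k+1}]$, so

$$\tilde g_k=(1+s)\,\tilde g(\lambda^{-2})-s\,\tilde g(2\lambda^{-2}),\qquad s=1-\tau_k\lambda^2\in(0,1].$$

Apply Lemma 4 to both terms. ∎

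**Remark 2.** The SVD gives $\Psi_1(\lambda)\le\frac43\|x_\lambda-x_{2\lambda}\|$. So for every individual noise vector, with an absolute constant,

$$\|x_{k(\lambda)}-x_{true}\|\le C\big(\|x_\lambda-x_{true}\|+\|x_{2\lambda}-x_{true}\|+\varepsilon_k\kappa\Theta(\lambda)\big).$$

The last term is the error bound of a backward stable direct solver for the Tikhonov problem, run with precision $\varepsilon_k$.

**Corollary 1.** *Let $e$ have mean zero and covariance $\eta^2I$, and write $\mathcal R(x)=(\mathbb E\|x-x_{true}\|^2)^{1/2}$. Let $d=d(\kappa)$, suppose that $\varepsilon_d\kappa\le c$, and put $\Delta=\varepsilon_d\kappa(\|x_{true}\|+\sqrt m\,\eta/\lambda)$.*

*(i) For all $A$ and $x_{true}$, with an absolute constant,*

$$\mathcal R(x_{k(\lambda)})\le C\big(\mathcal R(x_\lambda)+\Delta\big).$$

*(ii) Let (1) be severely, moderately or mildly ill-posed with $m\ge n$, and assume the discrete Picard model $|u_j^TAx_{true}|\asymp\sigma_j^{1+\beta}$, $\beta>0$. Suppose that the best TSVD index $k_0$ satisfies $1\le k_0\le n/2$, and take $\lambda=\sigma_{k_0}$. Then*

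$$\mathcal R(x_{k(\lambda)})\le C\big(\mathcal R(x^{tsvd}_{k_0})+\Delta\big),$$

*where $C$ and $c$ depend only on the parameters and constants of the two models.*

*Proof.* Part (i) follows from (15) and $\mathcal R(x_\lambda)^2=\mathcal B_1^2+\mathbb E\mathcal N^2$.

For (ii) choose $\ell>\beta/2$. Let $n_0=1$ in the severely ill-posed case and $n_0=k_0$ otherwise. Since $|v_j^Tx_{true}|\asymp\sigma_j^\beta$,

$$\mathcal R(x_{k_0}^{tsvd})^2=\sum_{j>k_0}|v_j^Tx_{true}|^2+\eta^2\sum_{j\le k_0}\sigma_j^{-2}\ge c\,n_0(\lambda^{2\beta}+\eta^2\lambda^{-2}).$$

On the other hand,

$$\mathcal B_\ell^2+\mathbb E\mathcal N^2\le\mathcal R(x_{k_0}^{tsvd})^2+C\sum_{j\le k_0}\Big(\frac{\lambda}{\sigma_j}\Big)^{4\ell}\sigma_j^{2\beta}+\frac{\eta^2}{\lambda^4}\sum_{j>k_0}\sigma_j^2 .$$

The last two terms are at most $Cn_0\lambda^{2\beta}$ and $Cn_0\eta^2\lambda^{-2}$; the second estimate uses $\alpha>\frac12$. Now apply (15). ∎

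**Remark 3.** Once the precision makes $\Delta$ smaller than the TSVD error, LSQR loses at most a constant factor for all three kinds of problems, uniformly in $\eta$, $m$ and $n$. So within this model, the partial regularization asserted in [11] for mildly ill-posed problems can only amount to a bounded factor. The Ritz values need not approximate the singular values in natural order.

## 6 The discrepancy principle

We turn to the second question of Björck and Eldén. Suppose that $\|e\|\le\delta$ and $x_{true}\ne0$, and fix $\vartheta>1$. Let $k_\delta$ be the first $k\ge0$ for which the *computed* residual estimate satisfies

$$\bar\phi_{k+1}\le\vartheta\delta .$$

Define

$$\Gamma=1+\frac{\|A\|\|x_{true}\|}{\delta},\qquad \mathcal E=\inf_{\lambda>0}\Big(\mathcal B_\ell(\lambda)+\frac\delta\lambda\Big)\le\|x_{true}\| .$$

Thus $1/\Gamma$ measures the relative noise level. In this section the constants may also depend on $\vartheta$.

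**Theorem 4.** *There are constants $c$, $C$ and $C_1\ge2$ with the following properties.*

*(i) If $\varepsilon_{k_\delta}\Gamma\le c$, then $\|x_{k_\delta}-x_{true}\|\le C\mathcal E$.*

*(ii) Let $d=d(1+C_1\|A\|\mathcal E/\delta)$. If $\varepsilon_d\Gamma\le c$, then the iteration stops with $k_\delta\le d$, and so (i) applies.*

*Proof.* Take $K=k_\delta$ in (i). In (ii) take $K=d$, or the terminal index if that is smaller. In both cases $\varepsilon_K\Gamma\le c$.

Put $\lambda=\delta/(C_1\mathcal E)$. Some $\lambda_*$ satisfies $\mathcal B_\ell(\lambda_*)+\delta/\lambda_*\le2\mathcal E$, and then $\lambda\le\lambda_*$. Since $\mathcal B_\ell$ is increasing,

$$\mathcal B_\ell(\lambda)\le2\mathcal E,\qquad \delta/\lambda=C_1\mathcal E,\qquad \kappa=1+C_1\|A\|\mathcal E/\delta\le C_1\Gamma .$$

Let $\mathbf x=(x_{true};0;\ldots;0)$. As $\|b\|\le\Gamma\delta$,

$$\|\tilde b-\tilde A\mathbf x\|\le\delta+\varepsilon\|b\|+\|E\|\|x_{true}\|\le(1+C\varepsilon_K\Gamma)\delta .$$

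Let $f$ be either the polynomial $h$ of Lemma 5 or the function $e^{-\xi/(2\lambda^2)}$. Both satisfy (13) at the singular values of $\tilde A$ and at zero, provided $\|E\|\le\lambda$. By Lemma 3 with $\psi=(1+\sigma^2)^{-\ell}$,

$$\begin{aligned}\|f(\tilde A\tilde A^T)\tilde b\|&\le\|\tilde b-\tilde A\mathbf x\|+C\lambda\|(I+\lambda^{-2}\tilde A^T\tilde A)^{-\ell}\mathbf x\|\\&\le\|\tilde b-\tilde A\mathbf x\|+C\lambda\mathcal B_\ell(\lambda)+C\|E\|\|x_{true}\|\le(1+C\varepsilon_K\Gamma+C/C_1)\,\delta ,\end{aligned}$$

with $C$ independent of $C_1$. Fix $1<\vartheta_1<\vartheta_2<\vartheta$. Choose $C_1$ large and then $c$ small, so that $\|E\|\le\lambda$ and

$$\|f(\tilde A\tilde A^T)\tilde b\|\le\vartheta_1\delta,\qquad \|\tilde b-\tilde A\mathbf x\|\le\vartheta_1\delta. \tag{16}$$

By Lemma 1 we may also arrange that, for $j\le K$,

$$\|t_j\|\le\vartheta_2\delta\ \Rightarrow\ \bar\phi_{j+1}\le\vartheta\delta\ \Rightarrow\ \|t_j\|\le2\vartheta\delta . \tag{17}$$

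We first prove (ii). If $K=d$, the minimality of $\tilde r_d$ and (16) with $f=h$ give $\|t_K\|\le\vartheta_1\delta$. If $K$ is terminal, $\tilde r_K$ is the least squares residual, and the second bound in (16) gives the same conclusion. By (17), $k_\delta\le K$.

For (i) write $k=k_\delta$. We claim that

$$\tau_k\le\lambda_1^{-2},\qquad \lambda_1=\lambda\,(1-\vartheta_1/\vartheta_2)^{1/2}.$$

We may assume $\tau_k>\lambda^{-2}$. Then $\lambda^{-2}=(1-a)\tau_j+a\tau_{j+1}$ with $j<k$ and $0<a\le1$. Lemma 4 and (16) give $\|\tilde r(\lambda^{-2})\|\le\vartheta_1\delta$. By minimality $\|t_{j+1}\|\le\vartheta_1\delta$, so $j+1=k$ by (17). Since $\tilde r_k$ is orthogonal to $\tilde r_{k-1}-\tilde r_k$,

$$\vartheta_1^2\delta^2\ge\|t_k\|^2+(1-a)^2\big(\|t_{k-1}\|^2-\|t_k\|^2\big)\ge(1-a)^2\|t_{k-1}\|^2\ge(1-a)^2\vartheta_2^2\delta^2 .$$

Thus $a\ge1-\vartheta_1/\vartheta_2$. As $a\tau_k\le\lambda^{-2}$, the claim follows.

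Now apply Theorem 2 with $\lambda_1$, decreasing $c$ if necessary. We have $|\tilde g_k|_{\lambda_1}\le\|t_k\|/\lambda_1\le C\mathcal E$. By (2), $\Psi_\ell(\lambda_1)$ and $\|x_{\lambda_1,\ell}-x_{true}\|$ are at most $C\mathcal E$. The rounding term is at most

$$\varepsilon_K\Big(1+\frac{\|A\|}{\lambda_1}\Big)\Big(\|x_{true}\|+\frac{\delta}{\lambda_1}\Big)\le\varepsilon_K\|x_{true}\|+C\frac{\delta}{\lambda_1}.$$

Finally, separating the parameters above and below $\|A\|$ in the definition of $\mathcal E$ shows that

$$\mathcal E\ge\min\{2^{-\ell}\|x_{true}\|,\ \delta/\|A\|\}\ge2^{-\ell}\|x_{true}\|/\Gamma .$$

Hence $\varepsilon_K\|x_{true}\|\le C\mathcal E$, which completes the proof. ∎

**Corollary 2.** *Let $x_{true}=(A^TA)^{\beta/2}w$ with any $\beta>0$. Then*

$$\|x_{k_\delta}-x_{true}\|\le C\,\|w\|^{\frac1{1+\beta}}\,\delta^{\frac\beta{1+\beta}}$$

*under any one of the following conditions:*

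*(a) $(k_\delta+1)^3\,\varepsilon\,\Gamma\le c$;*

*(b) $\varepsilon\,\Gamma^4\le c$;*

*(c) $\sigma_{j+1}\le\sigma_j/\rho$ for all $j$, and $\varepsilon\,\Gamma\exp(3\gamma\sqrt{\log\Gamma})\le c$.*

*The constants depend only on $\beta$ and $\vartheta$, and in (c) on $\rho$.*

*Proof.* For $\ell\ge\beta/2$ we have $\mathcal B_\ell(\lambda)\le\lambda^\beta\|w\|$, so $\mathcal E\le2\|w\|^{1/(1+\beta)}\delta^{\beta/(1+\beta)}$. Apply Theorem 4, noting that $d\le d(C_1\Gamma)$ in part (ii). ∎

This is the order that no method can improve in the worst case [4].

**Remark 4.** Condition (c) admits relative noise levels down to $\varepsilon^{1-o(1)}$. In the error model (3), the exponent one cannot be exceeded.

Take $A=\operatorname{diag}(1,\sigma)$ with $0<\sigma\le\frac12$, $x_{true}=e_1$ and $e=0$. Exact LSQR applied to $e_1+\varepsilon e_2$ satisfies (3), and

$$\|t_1\|=\frac{\varepsilon(1-\sigma^2)}{(1+\sigma^4\varepsilon^2)^{1/2}}>\frac\varepsilon2 .$$

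If $\vartheta\delta\le\varepsilon/2$, then $k_\delta=2$ and the error equals $\varepsilon/\sigma$. This is unbounded as $\sigma\to0$, whereas $\mathcal E\le2\delta^{2/3}$ for every $\sigma$.

## 7 Conclusions

We have answered the two questions of Björck and Eldén for LSQR in floating-point arithmetic. Under explicit conditions on the precision, the computed iterates match Tikhonov regularization within an absolute constant for every problem. They match the TSVD method within a constant for the three standard kinds of ill-posedness. The discrepancy principle, applied to the residual estimate that LSQR already computes, is order optimal for every degree of smoothness. Loss of orthogonality can therefore delay semi-convergence, but under these conditions it does not change the order of the error bounds.

The constants have not been optimized, and we do not claim that the power $k^3$ is the smallest possible. Theorem 4 is optimal for bounded noise; a statistically optimal stopping rule for white noise is not treated here. CGLS commits different rounding errors and needs a separate analysis.
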